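\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\title{Symmetry groups of four-manifolds and the intersection form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCooey proved that every compact Lie group of locally linear, homologically
trivial symmetries of a closed four-manifold $M$ with $H_1(M;\bz)=0$ and
$b_2(M)\ge 3$ embeds in $S^1\times S^1$ and fixes a point. The embedding also
exists if $b_2(M)=2$ and a fixed point is given. We give a short proof of both
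statements.

Commutativity is proved for all groups at once: a nontrivial commutator would
force the intersection form to have too small a rank modulo some prime. No
classification of groups is needed, and no description of the singular set.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group acts on some closed, simply-connected four-manifold. The
groups which can do so without moving any homology class are far scarcer. The
torus $S^1\times S^1$ acts in this way on manifolds with arbitrarily large
second Betti number, but the familiar nonabelian examples all have $b_2\le 2$.
McCooey~\cite{MM2}, confirming a conjecture of Edmonds~\cite{Actions}, showed
that this is no accident. Our purpose is to give a short proof of his theorem:

\begin{thm*}[\ref{maintheorem}]
Let $M$ be a closed, connected four-manifold with $H_1(M;\bz)=0$. Let a compact
Lie group $G$, which may be finite, act on $M$ effectively, locally linearly,
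and homologically trivially.
\begin{enumerate}
\item If $b_2(M)=2$ and $G$ fixes a point, then $G$ embeds in $S^1\times S^1$.
\item If $b_2(M)\ge 3$, then $G$ embeds in $S^1\times S^1$, and $G$ fixes a
point.
\end{enumerate}
\end{thm*}

Our main tool is the ring structure of Borel equivariant cohomology. Every class
$u\in H^2(M)$ has a lift $\tu\in H^2_G(M)$, and the products of these lifts
satisfy relations
\[
\tu\tv=(u\cdot v)\,\omega+\sum_i a_i\tu_i+c .
\]
Here $\omega$ lifts the orientation class, $a_i\in H^2(BG)$, and $c\in H^4(BG)$.
The key observation is that the $a_i$ are characters of $G$, so they vanish on
any subgroup $C$ of prime order in the commutator subgroup. On the fixed-point
set of $C$, what is left of the relations equates multiples of the intersection
form with bilinear forms of rank at most two. If $b_2(M)\ge3$, those multiples
must be zero, and this contradicts the localization theorem. A fixed point of
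$G$ improves ``two'' to ``one'', which accounts for the case $b_2(M)=2$. Once
$G$ is known to be abelian, the rest follows quickly from localization.

Earlier work begins with Wilczy\'nski~\cite{Wil} and Hambleton and Lee~\cite{HL},
who studied $\bc P^2$. Hambleton and Lee~\cite{HL2} later treated smooth actions
on connected sums of copies of $\bc P^2$ by gauge theory, and
Edmonds~\cite{Actions} settled the pseudofree case for $b_2\ge3$. McCooey's proof
passes from Lie groups to finite groups, classifies the minimal nonabelian finite
groups, and excludes them family by family. For the groups of rank one he
determines the singular set and computes its equivariant cohomology. For the
others he uses the structure theorem for $\bz_p\times\bz_p$ actions from a
separate paper~\cite{MM3}. Both parts rest on Edmonds's analysis of fixed
surfaces~\cite{Aspects}. Ye~\cite{Ye} obtained the embedding for $b_2\ge 3$
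without local linearity, again by way of the minimal nonabelian groups. The proof
below uses none of these steps or results. Beyond textbook algebraic topology and
Lie theory, it needs only the two classical theorems stated at the start of
Section~\ref{borel}.

\subsection{Structure of the paper}

Section~\ref{examples} contains examples and the little we need to know about
local linearity. In Section~\ref{borel} we construct the lifts and restrict them
to fixed-point sets. Section~\ref{nonabelian} rules out nonabelian groups,
Section~\ref{abelian} treats abelian ones, and Section~\ref{mainproof} completes
the proof.

\subsection{Acknowledgments}

Several ideas are borrowed. Lemma~\ref{lifting} is an integral version, for
arbitrary $G$, of Edmonds's computation of a differential for
$\bz_p\times\bz_p$~\cite[Proposition 6.1]{Actions}; he also deduced there that
this group has fixed points. The idea behind Lemma~\ref{components}(2) goes back
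to Assadi~\cite{Assadi}; see McCooey's discussion and correction in
\cite[Section 4]{MM4}. Regarding equivariant cohomology as a deformation of the
cohomology ring, and obstructing actions by showing that the deformation is
trivial, is a method of Puppe~\cite{Puppe}. For smooth $SU(2)$ actions, Han, Li,
Liu and Shen~\cite[Proposition 4.13]{HLLS} have combined the weights of degree two
lifts with the intersection form to exclude actions on products of four-manifolds
with $b_2\ge3$. The argument of Section~\ref{nonabelian} appears to be new.

\section{Examples and preliminaries}\label{examples}

Connected groups act trivially on homology, so they supply examples showing that
the hypotheses are sharp.

\begin{eg}
The group $SO(3)\times SO(3)$ acts on $S^2\times S^2$, where $b_2=2$, without a
fixed point. The group $U(2)$ acts on $\bc P^2$, where $b_2=1$, with a fixed
point. Equivariant connected sums of copies of $\bc P^2$ give effective
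$S^1\times S^1$ actions for every $b_2\ge 1$.
\end{eg}

From now on $M$ and $G$ are as in the main theorem. We write $b=b_2(M)$, and we
assume throughout that
\begin{center}
\emph{either $b\ge 3$, or $b=2$ and $G$ fixes a point $x_0$.}
\end{center}
Coefficients are integral unless others are shown, and $\bz_p=\bz/p\bz$ for $p$
prime. Since $H_1(M)=0$, the manifold $M$ is orientable, $H^1(M)=H^3(M)=0$, and
$H^2(M)\cong\bz^b$. Fix an orientation. The intersection form $u\cdot v$ on
$H^2(M)$ is unimodular, so \emph{its reduction modulo any prime has rank $b$}. The
group $G$ acts trivially on $H^*(M)$, and in particular preserves orientation.

By local linearity, each $x\in M$ has a $G_x$-invariant neighborhood which is
equivariantly homeomorphic to an orthogonal representation $V_x\cong\br^4$ of the
isotropy group $G_x$, with $x$ corresponding to the origin.

\begin{lem}\label{local}
Let $A$ be a nontrivial finite subgroup of $G$. Then $\fix(A)$ is a finite
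disjoint union of closed manifolds of dimension at most two. If $A$ is not cyclic,
they have dimension at most one.
\end{lem}

\begin{proof}
The set $\fix(A)$ is compact, and near a point $x$ it is modeled on the subspace
$V_x^A$. So its components are closed manifolds, finite in number. A
four-dimensional component would be all of $M$, contrary to effectiveness. This
remark applies to every nontrivial subgroup of $A$, so $A$ acts faithfully on
$V_x$. If $\dim V_x^A=d$, the action on the orthogonal complement of $V_x^A$
therefore embeds $A$ in $SO(4-d)$. Hence $d\le2$, and $A$ is cyclic if $d=2$.
\end{proof}

\section{The Borel fibration and localization}\label{borel}

For a closed subgroup $H\subseteq G$ and an $H$-space $X$, put $BH=EG/H$,
$X_H=EG\times_HX$, and $H_H^*(X)=H^*(X_H)$. We use two standard results. For the
first, which is elementary when $G$ is finite, see~\cite{LMS}.

\begin{thm}\label{characters}
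For compact Lie groups $G$, the first Chern class gives a natural isomorphism
$\Hom(G,S^1)\cong H^2(BG)$.
\end{thm}

The second is Borel's localization theorem; see \cite[Section 4]{Quillen} or
\cite[Chapters III and IV]{Hsiang}. For $A\cong(\bz_p)^r$, let
$e_A\in H^*(BA;\bz_p)$ be the product of the mod $p$ Chern classes of the
nontrivial characters of $A$. It is a nonzero element of a polynomial subalgebra
over which $H^*(BA;\bz_p)$ is free, so it is not a zero divisor.

\begin{thm}\label{localization}
Let $A\cong(\bz_p)^r$ act locally linearly on a closed manifold $M$, with
fixed-point set $F$. Then the restriction
\[
\rho: H_A^*(M;\bz_p)\longrightarrow H_A^*(F;\bz_p)
=H^*(BA;\bz_p)\otimes H^*(F;\bz_p)
\]
becomes an isomorphism when $e_A$ is inverted.
\end{thm}

We now return to our action, and consider the Borel fibration
$M\to M_G\xrightarrow{\pi}BG$.

\begin{lem}\label{lifting}
There is a homomorphism $H^2(M)\to H_G^2(M)$, written $u\mapsto\tu$, such that
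$\tu$ restricts to $u$ on the fiber. When $b=2$, it can be chosen so that every
$\tu$ restricts to zero in $H_G^2(x_0)$.
\end{lem}

\begin{proof}
The spectral sequence of $\pi$ has $E_2^{i,j}=H^i(BG)\otimes H^j(M)$. Its odd rows
vanish, so $E_2=E_3$, and the only obstruction to lifting $u\in H^2(M)$ is
$d_3u\in H^3(BG)$. As $H^2(M)$ is free, the homomorphism exists provided that
$d_3u=0$ for all $u$.

If $b=2$, the point $x_0$ gives a section $s$ of $\pi$. Then $\pi^*$ is injective,
so $d_3u=0$. Replacing $\tu$ by $\tu-\pi^*s^*\tu$ gives the stated normalization.

Let $b\ge3$, and let $v,v'$ lie in the orthogonal complement $u^\perp$. The cup
product $uv$ is zero, so
\[
0=d_3(uv)=d_3u\otimes v+d_3v\otimes u\quad\text{in } H^3(BG)\otimes H^2(M).
\]
Pairing the second factor with $v'$ gives $(v\cdot v')\,d_3u=0$. Now $u^\perp$ is a
direct summand of rank at least $b-1>b/2$, so it is not totally isotropic modulo
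any prime. The integers $v\cdot v'$ therefore have greatest common divisor $1$,
and $d_3u=0$.
\end{proof}

Fix such lifts. Choose a basis $u_1,\dots,u_b$ of $H^2(M)$, choose
$u_0,v_0\in H^2(M)$ with $u_0\cdot v_0=1$, and put
\[
\omega=\tu_0\tv_0\in H_G^4(M).
\]
We keep the same names for the restrictions of these classes to subgroups, and for
their reductions mod $p$. The classes
\begin{equation}\label{basis}
1,\ \tu_1,\ \dots,\ \tu_b,\ \omega
\end{equation}
restrict to a basis of $H^*(M)$. By the Leray--Hirsch theorem they form a basis of
$H_H^*(M)$ over $H^*(BH)$ for every closed subgroup $H\subseteq G$, with either
$\bz$ or $\bz_p$ coefficients.

If $A\cong(\bz_p)^r$ is a subgroup of $G$ and $x\in\fix(A)$, let
$\tu(x)\in H^2(BA;\bz_p)$ denote the restriction of $\tu$ to $BA\times\{x\}$.

\begin{lem}\label{restriction}
Let $A\cong(\bz_p)^r$ be a subgroup of $G$, and let $F=\fix(A)$.
\begin{enumerate}
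\item The map $\rho$ is injective. In particular, $F\ne\emptyset$.
\item If $Y$ is a component of $F$ and $x\in Y$, then $\tu$ restricts to
$\tu(x)\otimes1+1\otimes u|_Y$ in $H_A^2(Y;\bz_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{localization}, each element of $\ker\rho$ is killed by a power of
$e_A$. But $H_A^*(M;\bz_p)$ is a nonzero free module and $e_A$ is not a zero
divisor. This proves (1). Since $H^1(BA;\bz)=0$, the K\"unneth formula gives
$H^2(BA\times Y;\bz)=H^2(BA;\bz)\oplus H^2(Y;\bz)$. As $\tu$ is an integral class,
(2) follows.
\end{proof}

\section{The nonabelian case}\label{nonabelian}

\begin{prop}\label{commutative}
The group $G$ is abelian.
\end{prop}

\begin{proof}
Suppose not. The intersection of the kernels of all characters $G\to S^1$ is a
closed subgroup containing every commutator. It is thus a nontrivial compact Lie
group, and contains a subgroup $C$ of some prime order $p$. By
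Theorem~\ref{characters}, the restriction $H^2(BG)\to H^2(BC)$ is zero.

For $u,v\in H^2(M)$, the class $\tu\tv-(u\cdot v)\omega$ vanishes on the fiber.
Expanding it in the basis \eqref{basis}, we get
\[
\tu\tv=(u\cdot v)\,\omega+\sum_{i=1}^b a_i\tu_i+c,
\qquad a_i\in H^2(BG),\quad c\in H^4(BG).
\]
Restrict to $C$, which kills the $a_i$, and reduce mod $p$. Let $t$ generate
$H^2(BC;\bz_p)$, so that $t^2$ generates $H^4(BC;\bz_p)$. The result is
\begin{equation}\label{relation}
\tu\tv=(u\cdot v)\,\omega+c(u,v)\,t^2\quad\text{in } H_C^4(M;\bz_p),
\end{equation}
for some $c(u,v)\in\bz_p$.

Next we restrict \eqref{relation} to $F=\fix(C)$. Let $Y$ be a component of $F$,
and let $x\in Y$. Write $\tu(x)=w_x(u)\,t$; then $w_x:H^2(M)\to\bz_p$ is a
homomorphism. Since $\dim Y\le2$, Lemma~\ref{restriction}(2) gives
\[
(\tu\tv)|_Y=w_x(u)w_x(v)\,t^2\otimes 1
+t\otimes\bigl(w_x(u)\,v|_Y+w_x(v)\,u|_Y\bigr).
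\]
In particular,
\[
\omega|_Y=\alpha_x\,t^2\otimes1+t\otimes\beta_Y,
\]
where $\alpha_x=w_x(u_0)w_x(v_0)\in\bz_p$ and $\beta_Y\in H^2(Y;\bz_p)$. Comparing
coefficients in \eqref{relation}, we find that for all $z\in H_2(Y;\bz_p)$,
\begin{align}
w_x(u)w_x(v)&=\alpha_x\,(u\cdot v)+c(u,v),\label{points}\\
w_x(u)\langle v,z\rangle+w_x(v)\langle u,z\rangle
&=\langle\beta_Y,z\rangle\,(u\cdot v).\label{surfaces}
\end{align}
These are identities between bilinear forms in $u,v$ on the $b$-dimensional vector
space $H^2(M)\otimes\bz_p$. A product of two linear forms has rank at most one,
while a nonzero multiple of the intersection form has rank $b$.

\smallskip
\emph{Suppose $b\ge3$.} For $x,y\in F$, subtracting two instances of
\eqref{points} gives
\[
w_x(u)w_x(v)-w_y(u)w_y(v)=(\alpha_x-\alpha_y)(u\cdot v).
\]
The left side has rank at most two, so $\alpha_x=\alpha_y$. The left side of
\eqref{surfaces} also has rank at most two, so $\beta_Y=0$.

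\smallskip
\emph{Suppose $b=2$.} By our normalization $w_{x_0}=0$. Hence $\alpha_{x_0}=0$,
and \eqref{points} at $x_0$ shows that $c(u,v)=0$ for all $u,v$. At any $x\in F$,
the left side of \eqref{points} has rank at most one, so $\alpha_x=0$. Then
$w_x(u)^2=0$ for all $u$, so $w_x=0$, and \eqref{surfaces} gives $\beta_Y=0$.

\smallskip
In both cases $\alpha_x$ is a constant $\alpha$ and every $\beta_Y$ is zero. So
$\rho(\omega-\alpha t^2)=0$. But $\omega-\alpha t^2\ne0$, since $1$ and $\omega$
belong to the basis \eqref{basis}. This contradicts Lemma~\ref{restriction}(1).
\end{proof}

\section{The abelian case}\label{abelian}

We now know that $G$ is abelian, so it acts on the fixed-point set of each of its
subgroups.

\begin{lem}\label{components}
Let $A\cong(\bz_p)^r$ be a subgroup of $G$, and let $F=\fix(A)$.
\begin{enumerate}
\item No component of $F$ is a circle.
\item Each component of $F$ is invariant under $G$.
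\end{enumerate}
\end{lem}

\begin{proof}
Put $R=H^*(BA;\bz_p)$. By \eqref{basis} and the definition of $\omega$, the
classes $\tu$ generate $H_A^*(M;\bz_p)$ as an $R$-algebra. By
Theorem~\ref{localization}, for each $\gamma\in H^*(F;\bz_p)$ the image of $\rho$
contains $e_A^n\otimes\gamma$ for some $n$.

(1) Suppose a component $Y$ is a circle. Then $u|_Y=0$ for all $u\in H^2(M)$. By
Lemma~\ref{restriction}(2), every $\tu$, and so every class in the image of
$\rho$, restricts on $Y$ to an element of $R\otimes1$. This fails for
$e_A^n\otimes\gamma$ when $\gamma$ generates $H^1(Y;\bz_p)$.

(2) Let $x\in F$ and $g\in G$. The classes $\tu(x)$ and $\tu(gx)$ are the
pullbacks of $\tu\in H^2_G(M;\bz_p)$ along the maps $EG/A\to M_G$ given by
\[
[\xi]\mapsto[\xi,x]\qquad\text{and}\qquad[\xi]\mapsto[\xi,gx]=[\xi g,x].
\]
These maps are homotopic, because $\xi\mapsto\xi g$ is $A$-equivariant, and any
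two $A$-maps $EG\to EG$ are $A$-homotopic. So $\tu(x)=\tu(gx)$ for all $u$, and
every class in the image of $\rho$ has the same restriction to $x$ as to $gx$.
Apply this to $e_A^n\otimes\gamma$, where $\gamma\in H^0(F;\bz_p)$ is $1$ on the
component of $x$ and $0$ elsewhere. It follows that $gx$ lies in that component.
\end{proof}

\begin{prop}\label{rank}
If $G$ has a subgroup $A\cong(\bz_p)^r$ with $r\ge2$, then $r=2$ and $G$ fixes a
point.
\end{prop}

\begin{proof}
By Lemmas~\ref{local} and~\ref{components}(1), the fixed-point set of any such
subgroup is finite. It is nonempty by Lemma~\ref{restriction}(1), and $G$ fixes
each of its points by Lemma~\ref{components}(2).

Take $x\in\fix(A)$, and let $W$ be an irreducible summand of the real
representation $V_x$ of $A$. Then $A$ acts on $W$ through a cyclic quotient, so a
subgroup of rank at least $r-1$ fixes $W$ pointwise. That subgroup has infinitely
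many fixed points in $M$, so $r-1<2$.
\end{proof}

\section{Proof of the main result}\label{mainproof}

\begin{thm}[McCooey]\label{maintheorem}
Let $M$ be a closed, connected four-manifold with $H_1(M;\bz)=0$. Let a compact
Lie group $G$, which may be finite, act on $M$ effectively, locally linearly,
and homologically trivially.
\begin{enumerate}
\item If $b_2(M)=2$ and $G$ fixes a point, then $G$ embeds in $S^1\times S^1$.
\item If $b_2(M)\ge 3$, then $G$ embeds in $S^1\times S^1$, and $G$ fixes a
point.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{commutative}, $G$ is abelian, so $G\cong(S^1)^k\times\Phi$
with $\Phi$ finite. Let $r$ be the largest rank of an elementary abelian
$p$-subgroup of $G$, over all primes $p$. Then $\Phi$ is a product of $r-k$ cyclic
groups, so $G$ embeds in $(S^1)^r$. By Proposition~\ref{rank}, $r\le2$, and $G$
fixes a point if $r=2$.

If $r\le1$, then $G$ is a circle or a finite cyclic group, and some $g\in G$
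generates a dense subgroup. Since $g$ acts trivially on homology, its Lefschetz
number is $\chi(M)=b+2\ne0$. So $g$ fixes a point, and by continuity so does $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Assadi} A.~H. Assadi, Integral representations of finite transformation
groups III: simply-connected four-manifolds, \emph{J. Pure Appl. Algebra}
\textbf{65} (1990), 209--233.

\bibitem{Aspects} A.~L. Edmonds, Aspects of group actions on four-manifolds,
\emph{Topology Appl.} \textbf{31} (1989), 109--124.

\bibitem{Actions} A.~L. Edmonds, Homologically trivial group actions on
4-manifolds, arXiv:math/9809055.

\bibitem{HL} I.~Hambleton and R.~Lee, Finite group actions on $P^2(\bc)$,
\emph{J. Algebra} \textbf{116} (1988), 227--242.

\bibitem{HL2} I.~Hambleton and R.~Lee, Smooth group actions on definite
4-manifolds and moduli spaces, \emph{Duke Math. J.} \textbf{78} (1995), 715--732.

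\bibitem{HLLS} F.~Han, P.~Li, K.~Liu and Y.~Shen, Compact Lie group actions on
Calabi--Yau and canonically polarized manifolds, arXiv:2612.03214.

\bibitem{Hsiang} W.-Y. Hsiang, \emph{Cohomology Theory of Topological
Transformation Groups}, Springer-Verlag, 1975.

\bibitem{LMS} R.~K. Lashof, J.~P. May and G.~B. Segal, Equivariant bundles with
abelian structural group, \emph{Contemp. Math.} \textbf{19} (1983), 167--176.

\bibitem{MM2} M.~P. McCooey, Symmetry groups of four-manifolds, \emph{Topology}
\textbf{41} (2002), 835--851; arXiv:math/9907180.

\bibitem{MM3} M.~P. McCooey, Four-manifolds which admit $\bz_p\times\bz_p$
actions, \emph{Forum Math.} \textbf{14} (2002), 495--507; arXiv:math/0002187.

\bibitem{MM4} M.~P. McCooey, Symmetry groups of non-simply connected
four-manifolds, arXiv:0707.3835.

\bibitem{Puppe} V.~Puppe, P.~A. Smith theory via deformations,
\emph{Ast\'erisque} \textbf{113--114} (1984), 278--287.

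\bibitem{Quillen} D.~Quillen, The spectrum of an equivariant cohomology ring I,
\emph{Ann. of Math.} \textbf{94} (1971), 549--572.

\bibitem{Wil} D.~M. Wilczy\'nski, Group actions on the complex projective plane,
\emph{Trans. Amer. Math. Soc.} \textbf{303} (1987), 707--731.

\bibitem{Ye} S.~Ye, Topological symmetries of simply-connected four-manifolds and
actions of automorphism groups of free groups, arXiv:1802.01757.

\end{thebibliography}

\end{document}
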